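\documentclass[aps,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\dint}[1]{\big\langle\!\big\langle #1 \big\rangle\!\big\rangle}

\begin{document}

\title{One-dimensional fermions with a finite effective range: From the breakdown of the Bethe ansatz to the many-body ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any number $N$ of identical fermions on a line, with a positive scattering length $a$ and an effective range parameter $b>0$. We prove that the two-channel model has a zero-range limit for every $N$ and we give its contact conditions. For all $N\ge3$ the ground state energy lies strictly above the Bethe ansatz value, and the difference is found exactly at leading order in $1/\ln(a/b)$. At large $N$ the energy is extensive, whereas the Bethe ansatz predicts a collapse as $-N^3$. We show that there is a single threshold in $b/a$. Above it, the ground state energy is exactly that of separated dimers for every even $N$. Below it, larger clusters are favored, and as $b/a\to0$ the binding energy per particle grows as $\ln(a/b)$ with an explicit coefficient.
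\end{abstract}

\maketitle

\section{Introduction}

Identical particles on a line with contact interactions are among the few many-body systems whose spectrum is known exactly \cite{Lie63,McG64}. For spin-polarized fermions the interaction acts in the odd wave and the solution follows from a mapping to bosons \cite{Che99}. Such fermions have been brought close to a $p$-wave resonance in one-dimensional (1D) traps \cite{Gun05}. There the scattering length $a$ is not sufficient, and an effective range parameter $b>0$ must be retained \cite{Pri08}. The Bethe ansatz (BA) was extended to this regime in Refs.~\cite{Ima10,Pan18}. For $a>0$ it predicts a cluster with an energy of order $-N^3$, so that the gas would have no thermodynamic limit \cite{Ima10}. Using a two-channel model, Kristensen and Pricoupenko showed that the BA is not exact for three particles \cite{Kri16}. They identified a continuity condition at the three-body contact, found numerically that the fermionic trimer approaches the BA only logarithmically, and left open the phase diagram as a function of $b$. Later works clarified the role of three-body forces at $b=0$. A fermion-dimer coupling is needed to recover the integrable model \cite{Sek21}. For bosons, a three-body contact force shifts the cluster energies logarithmically \cite{Gui18,Nis18} and can stabilize a liquid \cite{Mor22}. To our knowledge, the ground state energy of the two-channel fermions has not been determined beyond $N=3$.

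In this paper we treat the fermionic model of Ref.~\cite{Kri16} for all $N$. We take its zero-range limit and obtain a contact model (CM), in which the Pauli principle appears as a repulsion between atoms and molecules. An exact identity then shows that the BA energy is missed for every $N\ge3$. Next we prove that the collapse predicted by the BA never occurs. Depending on $b/a$, it is replaced by a gas of dimers or by self-bound matter, and the change from one to the other takes place exactly once. All the results are obtained analytically, from upper and lower bounds.

\section{Two-body problem and Bethe ansatz energy}

We set $\hbar$ and the atomic mass to unity. Two fermions of relative wave number $k$ scatter with the amplitude $-ika/(1+ika+abk^2)$. For $a>0$, which we assume, there is one dimer, of energy $-\kappa^2$, where
\begin{equation}
\frac1a=\kappa+b\kappa^2,\qquad \kappa>0 .
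\label{kappa}
\end{equation}
The only dimensionless parameter is $s=\kappa b$, with $b/a=s+s^2$. We also write $L=\ln(a/b)$. Up to the sign imposed by antisymmetry, the BA cluster and its energy are \cite{McG64,Ima10}
\begin{equation}
u_0=\exp\Big(-\kappa\sum_{i<j}|z_i-z_j|\Big),\qquad E_N^{\rm BA}=-\frac{\kappa^2}{6}N(N^2-1).
\label{BA}
\end{equation}

Let $E_N$ be the bottom of the spectrum of the two-channel model in the zero-range limit. We establish three statements. Firstly, $E_N>E_N^{\rm BA}$ for all $N\ge3$ and all $b>0$, and at fixed $N$
\begin{equation}
E_N-E_N^{\rm BA}=[1+o(1)]\,\frac{8\pi}{\sqrt3}\binom{N+2}{5}\frac{\kappa^2}{L}\qquad (b/a\to0).
\label{res1}
\end{equation}
Secondly, $e=\lim_{N\to\infty}E_N/N$ exists and is finite for all $b>0$, with
\begin{equation}
e=-[1+o(1)]\,\frac{\sqrt3}{2\pi}\,\frac{L}{a^2}\qquad (b/a\to0).
\label{res2}
\end{equation}
Thirdly, there is a number $s_c$, with $0<s_c\le84$, such that
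\begin{equation}
e<-\frac{\kappa^2}{2}\quad\text{for } s<s_c,\qquad\quad e=-\frac{\kappa^2}{2}\quad\text{for } s\ge s_c .
\label{res3}
\end{equation}
For $s\ge s_c$ one has $E_N\ge-N\kappa^2/2$ for all $N$, with equality for every even $N$.

\section{Contact model for $N$ particles}

\subsection{Two-channel Hamiltonian}

Let $\psi$ be the fermionic field of the atoms and $\phi$ the bosonic field of the molecules. Primes on fields denote derivatives. In configuration space the Hamiltonian of Ref.~\cite{Kri16} is
\begin{equation}
H_\epsilon=\int dx\Big[\tfrac12\psi'^\dagger\psi'+\tfrac14\phi'^\dagger\phi'+E^{\rm m}\phi^\dagger\phi\Big]
+\frac1{\sqrt b}\int dx\,dy\Big[\delta_\epsilon'(x-y)\psi^\dagger(x)\psi^\dagger(y)\phi\big(\tfrac{x+y}2\big)+{\rm h.c.}\Big].
\end{equation}
The Gaussian $\delta_\epsilon$ has the Fourier transform $e^{-k^2\epsilon^2/4}$, and $bE^{\rm m}=\sqrt{2/\pi}/\epsilon-1/a$. The conserved number $N$ counts each molecule twice. For a field $O(x)$ we write $\|O\Psi\|^2=\int dx\,\|O(x)\Psi\|^2$. In this section the constants $C$ may depend on $N$, $a$ and $b$.

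We set $\Delta=2\phi/\sqrt b$ and, for a function $\sigma$,
\begin{equation}
\chi_\sigma(x)=\int dy\,\sigma(x-y)\,\psi^\dagger(y)\Delta\big(\tfrac{x+y}2\big),\qquad \|\chi_\sigma\Psi\|\le C\|\sigma\|_2\|\Delta\Psi\| .
\label{chi}
\end{equation}
After an integration by parts, in which the term containing $\Delta'$ vanishes by antisymmetry, the coupling becomes $-\frac12\int\psi'^\dagger\chi_{\delta_\epsilon}+{\rm h.c.}$ We complete the square with $Q_\epsilon=\psi'-\chi_{\delta_\epsilon}$ and put $\chi_{\delta_\epsilon}^\dagger\chi_{\delta_\epsilon}$ in normal order. Since $\|\delta_\epsilon\|_2^2=1/(\sqrt{2\pi}\epsilon)$, the contraction cancels the divergent part of $E^{\rm m}$. The energy $h_\epsilon[\Psi]=\langle\Psi|H_\epsilon|\Psi\rangle$ is thus given by
\begin{align}
2h_\epsilon&=\|Q_\epsilon\Psi\|^2+X_\epsilon+\frac b8\|\Delta'\Psi\|^2-\frac1{2a}\|\Delta\Psi\|^2,
\label{heps}\\
X_\epsilon&=\int dx\,dy\,dy'\,\delta_\epsilon(y)\delta_\epsilon(y')
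\big\langle\psi(x-y)\Delta(x-\tfrac{y'}2)\Psi\,\big|\,\psi(x-y')\Delta(x-\tfrac y2)\Psi\big\rangle .
\end{align}

\subsection{Zero-range limit}

We define the CM by the energy
\begin{equation}
2h=\|Q\Psi\|^2+\|\zeta\Psi\|^2+\frac b8\|\Delta'\Psi\|^2-\frac1{2a}\|\Delta\Psi\|^2,
\qquad Q=\psi'-\psi^\dagger\Delta,\quad \zeta=\psi\Delta .
\label{h}
\end{equation}
Its domain $\mathcal D$ consists of the states for which $\|\Psi\|_1^2=\|\Psi\|^2+\|Q\Psi\|^2+\|\Delta'\Psi\|^2$ is finite, with derivatives taken in the sense of distributions. Writing differences as integrals of $\Delta'$ and of $\psi'=Q+\psi^\dagger\Delta$, one finds
\begin{align}
\|\psi(x+y)[\Delta(x+d)-\Delta(x+d')]\Psi\|&\le C|d-d'|^{1/2}\|\Delta'\Psi\|,
\label{shift1}\\
\|[\psi(x+y)-\psi(x)]\Psi\|&\le C|y|^{1/2}\|\Psi\|_1 .
\label{shift2}
\end{align}
Averaging Eq.~\eqref{shift1} over $d$ shows that $\|\zeta\Psi\|\le C\|\Psi\|_1$. Hence $h+c\|\Psi\|^2$ is equivalent to $\|\Psi\|_1^2$ for large $c$, and $h$ is a closed form. It defines a self-adjoint Hamiltonian $H$.

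To compare $H_\epsilon$ with $H$ we use a dressing transformation, a standard tool in renormalization \cite{Nel64}. Let $\sigma(x)=\int_{-\infty}^x(\delta_\epsilon-\delta)$, an odd function with $\|\sigma\|_2=O(\sqrt\epsilon)$, and let $S=\frac12\int\psi^\dagger\chi_\sigma$. This operator has a norm $O(\sqrt\epsilon)$, commutes with $\psi^\dagger$ and $\Delta$, and satisfies $[\psi,S]=\chi_\sigma$. Differentiating Eq.~\eqref{chi} gives $\chi_\sigma'=\chi_{\delta_\epsilon}-\psi^\dagger\Delta+\tilde\chi_\sigma/2$, where $\tilde\chi_\sigma$ is $\chi_\sigma$ with $\Delta'$ in place of $\Delta$. Therefore
\begin{equation}
Q_\epsilon e^S=e^S(Q+\tilde\chi_\sigma/2),\qquad \Delta'e^S=e^S\Delta' .
\end{equation}
So $e^S$ maps $\mathcal D$ onto the domain of $h_\epsilon$. Evaluated on $e^S\Psi$, all terms of Eq.~\eqref{heps} other than $X_\epsilon$ equal their counterparts in Eq.~\eqref{h} up to $O(\sqrt\epsilon)\|\Psi\|_1^2$.

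For $X_\epsilon$, we first replace $\Delta$ by its average over $[x,x+r]$, which is an operator of norm at most $C/\sqrt r$. Equations \eqref{shift1} and \eqref{shift2} then give
\begin{equation}
\|\psi(x+y)\Delta(x+d)e^S\Psi-\zeta(x)\Psi\|\le C\Big[\sqrt{r+|d|}+\sqrt{(\epsilon+|y|)/r}\,\Big]\|\Psi\|_1 .
\end{equation}
In $X_\epsilon$ the shifts are distributed on the scale $\epsilon$. Choosing $r=\sqrt\epsilon$, we obtain
\begin{equation}
\big|h_\epsilon[e^S\Psi]-h[\Psi]\big|\le C\epsilon^{1/4}\|\Psi\|_1^2 .
\end{equation}
Together with $e^S=1+O(\sqrt\epsilon)$, this implies that $(H_\epsilon+c)^{-1}$ converges in norm to $(H+c)^{-1}$ for every $N$. In particular, the ground state energy of $H_\epsilon$ tends to that of $H$, which is $E_N$.

\subsection{Contact conditions in configuration space}

For $n$ atoms at $x_1<\dots<x_n$ and $m$ molecules at $Y=(Y_1,\dots,Y_m)$, with $n+2m=N$, we define
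\begin{equation}
u_{n,m}(x;Y)=(-b^{-1/2})^m\,\langle0|\phi(Y_1)\cdots\phi(Y_m)\,\psi(x_n)\cdots\psi(x_1)|\Psi\rangle .
\end{equation}
The vector $Q\Psi$ is square integrable when the $\delta$ terms produced by $\psi^\dagger\Delta$ cancel those produced by the jumps of the antisymmetric wave function. Thus $\Psi\in\mathcal D$ means that each $u_{n,m}$ has a square integrable gradient, with $Y$ running over all of $\mathbb R^m$, and that
\begin{equation}
u_{n,m}\big|_{x_j=x_{j+1}=X}=u_{n-2,m+1}(x_1,\dots,x_{j-1},x_{j+2},\dots,x_n;Y,X).
\label{contact}
\end{equation}
These conditions do not depend on $a$ or $b$. With the notation $\dint{G}=\sum_m\frac{b^m}{m!}\int dY\int_{x_1<\dots<x_n}dx\,G$, the norm is $\dint{|u|^2}$ and
\begin{equation}
h=\dint{\mathcal T[u]+\Big[\frac2b\sum_{i,\alpha}\delta(x_i-Y_\alpha)-\frac m{ab}\Big]|u|^2},
\qquad \mathcal T[u]=\tfrac12|\nabla_xu|^2+\tfrac14|\nabla_Yu|^2 .
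\label{hconf}
\end{equation}

For $N=2$ this gives Eq.~\eqref{kappa}. For $N=3$, $u_{1,1}$ is continuous when the atom crosses the molecule, which is the condition found in Ref.~\cite{Kri16}. The $\delta$ term gives its slope a jump $8u_{1,1}/(3b)$, in agreement with the large momentum tail obtained there. This repulsion is the term that the coupling of Ref.~\cite{Sek21} compensates at $b=0$.

A second form of the energy will be useful. Let $g_j=x_{j+1}-x_j$. We denote by $\int_{F_j}$ and $\int_{T_j}$ the integrals over ordered positions with $\delta(g_j)$ and $\delta(g_j)\delta(g_{j+1})$ inserted, and we set
\begin{equation}
\mathcal R_b[f]=\frac12\int|\nabla f|^2+\frac b4\sum_j\int_{F_j}|(\partial_j+\partial_{j+1})f|^2+2\sum_j\int_{T_j}|f|^2 .
\label{R}
\end{equation}
In Eq.~\eqref{hconf}, each term that involves a given molecule can be expressed by Eq.~\eqref{contact} in the sector where this molecule is absent. This yields
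\begin{equation}
h=\sum_m\frac{b^m}{m!}\int dY\,v[u_{n,m}(\cdot\,;Y)],\qquad v[f]=\mathcal R_b[f]-\frac1a\sum_j\int_{F_j}|f|^2 .
\label{v}
\end{equation}

\section{Deviation from the Bethe ansatz}

\subsection{An exact identity}

The center of mass separates, so in this section the wave functions are translation invariant and the integrals are taken modulo translations. Counting each molecule as two equal coordinates, we regard $u$ as a function of $z_1\le\dots\le z_N$, or of the gaps $g_j=z_{j+1}-z_j$. In the sector $(n,m)$ the BA is
\begin{equation}
u_0=\exp\Big[-\kappa\Big(\sum_{i<j}|x_i-x_j|+2\sum_{i,\alpha}|x_i-Y_\alpha|+4\sum_{\alpha<\beta}|Y_\alpha-Y_\beta|\Big)\Big].
\end{equation}
We write $u=u_0f$ and integrate by parts in each sector. The operator $-\frac12\nabla_x^2-\frac14\nabla_Y^2$ multiplies $u_0$ by $E_N^{\rm BA}+m\kappa^2$, apart from $\delta$ terms at the kinks. The boundaries $x_j=x_{j+1}$ contribute $\kappa/b$ per molecule in the next sector. By Eq.~\eqref{kappa} the terms proportional to $m$ cancel, and
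\begin{equation}
h-E_N^{\rm BA}\dint{|u|^2}=\dint{u_0^2\Big\{\mathcal T[f]+\Big[\Big(\frac2b+3\kappa\Big)\sum_{i,\alpha}\delta(x_i-Y_\alpha)+4\kappa\sum_{\alpha<\beta}\delta(Y_\alpha-Y_\beta)\Big]|f|^2\Big\}} .
\label{identity}
\end{equation}
Hence $E_N\ge E_N^{\rm BA}$, and $E_2=-\kappa^2$. For $N\ge3$ the function $f$ must decrease near the three-body contacts. We now bound the cost of this decrease from both sides, adapting ideas used for the dilute Bose gas \cite{Dys57,Lie01}.

\subsection{Lower bound on the cost of the three-body contact}

Let all the integrals in Eq.~\eqref{R} carry a normalized weight $w$, in one of two settings:
(i) $k\ge3$ atoms with $0<x_1<\dots<x_k<1$ and $w=k!$;
(ii) $N\ge3$ ordered atoms modulo translations, with $w=\prod_j\nu_je^{-\nu_jg_j}$ and fixed rates $\nu_j>0$.
In both settings, with $\bar f=\int wf$, the Poincar\'e and trace inequalities give
\begin{equation}
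\int w|f-\bar f|^2+\sum_j\int_{F_j}w|f-\bar f|^2\le C\int w|\nabla f|^2 .
\label{poincare}
\end{equation}
We set $\tau_j=\int_{T_j}w$ and $\tau=\sum_j\tau_j$, and show that, uniformly in $f$,
\begin{equation}
\mathcal R_\beta[f]\ge[1-o(1)]\,\frac{\pi\tau}{2\sqrt3\,\ln(1/\beta)}\,|\bar f|^2\qquad(\beta\to0).
\label{capacity}
\end{equation}

Let $y\in\mathbb R^2$ be orthonormal Jacobi coordinates for the atoms $j,j+1,j+2$. Let $t$ denote the remaining coordinates, including the center of mass of these three atoms. The vector $y$ lies in a wedge of angle $\pi/3$, and
\begin{equation}
\rho_j^2\equiv|y|^2=\tfrac23(g_j^2+g_jg_{j+1}+g_{j+1}^2),\qquad dg_j\,dg_{j+1}=\sqrt3\,d^2y .
\label{rho}
\end{equation}
Fix $\theta>0$. By approximating $w/\tau_j$, we can choose a smooth $\varphi_j(t)$, compactly supported inside $T_j$, and a small radius $r$ such that
\begin{equation}
\int\varphi_j\,dt=1,\qquad \int\frac{\varphi_j(t)^2}{w(y,t)}\,dt\le\frac{1+\theta}{\tau_j}\quad\text{for }|y|<r .
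\end{equation}
For $r$ small enough, the tubes $\{|y|<r,\ t\in{\rm supp}\,\varphi_j\}$ are disjoint and lie in the region of integration. Let $U_j(y)=\int\varphi_jf\,dt$, and let $M_j(\rho)$ be its angular average at $|y|=\rho$. The constants below depend on $\theta$ but not on $\beta$.

Firstly, Eq.~\eqref{poincare} and the trace inequality at the fixed radius $r$ give
\begin{equation}
|M_j(r)-\bar f|\le C\sqrt{\mathcal R_\beta}.
\label{outer}
\end{equation}

Secondly, consider the segment $0<\rho<\beta$ of the edge $g_j=0$. The average of $U_j$ on this segment differs from $M_j(\beta)$ by at most $C(\int_{|y|<\beta}|\nabla U_j|^2)^{1/2}\le C\sqrt{\mathcal R_\beta}$, because this two-dimensional inequality is scale invariant. The same average differs from $U_j(0)$ by at most $(\beta\int_0^\beta|\partial_\rho U_j|^2d\rho)^{1/2}$. On the edge, $\partial_\rho$ is a linear combination of $\partial_j+\partial_{j+1}$ and of a derivative in $t$. The former is controlled by the second term of $\mathcal R_\beta$. The latter can be moved onto $\varphi_j$ and is then controlled by Eq.~\eqref{poincare}. Finally, $|U_j(0)|\le C\sqrt{\mathcal R_\beta}$ by the third term of $\mathcal R_\beta$. Thus
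\begin{equation}
|M_j(\beta)|\le C\sqrt{\mathcal R_\beta}+C\sqrt\beta\,|\bar f| .
\label{inner}
\end{equation}

Thirdly, the Cauchy-Schwarz inequality, applied in $t$ and then in $\rho$, gives
\begin{equation}
\mathcal R_\beta\ge\sum_j\frac{\sqrt3\,\tau_j}{2(1+\theta)}\int_{|y|<r}|\nabla U_j|^2d^2y
\ge\frac{\pi}{2\sqrt3(1+\theta)}\sum_j\tau_j\frac{|M_j(r)-M_j(\beta)|^2}{\ln(r/\beta)} .
\end{equation}
Combining this with Eqs.~\eqref{outer} and \eqref{inner}, we find
\begin{equation}
\sqrt\tau\,(1-C\sqrt\beta)|\bar f|\le\Big\{C+\Big[\frac{2\sqrt3(1+\theta)}\pi\ln\frac r\beta\Big]^{1/2}\Big\}\sqrt{\mathcal R_\beta}.
\end{equation}
Letting $\beta\to0$ and then $\theta\to0$ proves Eq.~\eqref{capacity}.

\subsection{Trial states}

Let $R=a/L^2$ and $\Lambda=\ln(R/b)$, so that $\Lambda/L\to1$. We take
\begin{equation}
u=e^{-\frac12\sum_j\nu_jg_j}f,\qquad f=\prod_{j=1}^{N-2}\Theta_j ,
\label{trial}
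\end{equation}
where $\Theta_j=\ln(\rho_j/b)/\Lambda$ for $b<\rho_j<R$, $\Theta_j=0$ below this range and $\Theta_j=1$ above it. We assume $\nu_j\le\nu$ with $\nu R\to0$. The function $u$ satisfies Eq.~\eqref{contact}. It vanishes when three coordinates coincide, so that no $\delta$ term contributes to the energy.

In terms of the gaps, $\dint{\cdot}$ is the integral with the measure $\prod_j[1+b\delta(g_j)]dg_j$, except that two adjacent gaps cannot both vanish. This restriction is already enforced by $f$. Averages can therefore be computed with the expectation $\mathsf E$ over independent gaps, distributed in proportion to $e^{-\nu_jg}[1+b\delta(g)]$.

For a set $I$ of at most four gaps, let $f_I$ be the product of the factors that do not involve them. Since $\Theta_j=1$ as soon as $g_j$ or $g_{j+1}$ exceeds $2R$, we have, uniformly in $N$,
\begin{equation}
f\le f_I,\qquad \mathsf Ef^2\ge[1-O(\nu R)]\,\mathsf Ef_I^2 .
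\label{remove}
\end{equation}
Taking $I=\{j-1,j,j+1\}$ and keeping only the configurations with $g_{j\pm1}>2R$, we also get
\begin{equation}
\mathsf E[1_{g_j=0}f^2]/\mathsf Ef^2\ge[1-O(\nu R)]\,b\nu_j .
\label{closed}
\end{equation}

For the kinetic energy we use $\mathcal T[f]\le\frac12|\nabla_zf|^2$ and $|\nabla_z\Theta_j|=1/(\rho_j\Lambda)$ for $b<\rho_j<R$. By Eq.~\eqref{rho},
\begin{equation}
\tfrac12\mathsf E|\nabla_z\Theta_j|^2\le\nu_j\nu_{j+1}\Big[\frac{\pi}{2\sqrt3\Lambda}+O(\Lambda^{-2})\Big],
\end{equation}
where the correction comes from the configurations with one vanishing gap. Cross terms occur only for $0<|j-j'|\le2$. The average of $|\nabla_z\Theta_j|$ over one of its gaps, with the other equal to $g$, is at most $(C\nu/\Lambda)\{1+\ln[3R/(g+b)]\}$ for $g<2R$, and is zero otherwise. It follows that $\mathsf E|\nabla_z\Theta_j||\nabla_z\Theta_{j'}|=O(\nu^2/\Lambda^2)$. Applying Eq.~\eqref{remove} to each term, we obtain, uniformly in $N$,
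\begin{equation}
\frac{\mathsf E\mathcal T[f]}{\mathsf Ef^2}\le[1+o(1)]\frac{\pi}{2\sqrt3L}\sum_j\nu_j\nu_{j+1}+O(N\nu^2/L^2).
\label{kinetic}
\end{equation}

\subsection{Clusters of $N$ particles}

We fix $N\ge3$ and use units in which $\kappa=1$. After normalization in the sector $m=0$, $u_0^2$ is the weight (ii) with $\nu_j=2j(N-j)$. In this case
\begin{equation}
\tau=\sum_{j=1}^{N-2}\nu_j\nu_{j+1}=16\sum_{j=1}^{N-2}\binom{j+1}2\binom{N-j}2=16\binom{N+2}5 .
\end{equation}
Equations \eqref{identity} and \eqref{kinetic} give the upper bound in Eq.~\eqref{res1}.

For the lower bound, let $\mathcal E$ be the right-hand side of Eq.~\eqref{identity}. Keeping only terms with $m=0$ and $m=1$, we have $\mathcal E\ge\mathcal R_b[f]$. Let $\mathcal N_m$ be the contribution of the sector $m$ to the norm. Equation \eqref{poincare} gives $\mathcal N_0\le|\bar f|^2+C\mathcal E$. The trace inequality in one gap, together with Eq.~\eqref{contact}, gives $\mathcal N_{m+1}\le Cb(\mathcal N_m+\mathcal E)$. For $b$ in any bounded interval we thus have
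\begin{equation}
\dint{|u|^2}\le(1+Cb)|\bar f|^2+C\mathcal E .
\label{norm}
\end{equation}
Equations \eqref{capacity} and \eqref{norm} give the lower bound in Eq.~\eqref{res1}. For an arbitrary $b$, we use $\mathcal R_b\ge\mathcal R_\beta$ with a small fixed $\beta$. Then $\dint{|u|^2}\le C\mathcal E$, which proves the strict inequality $E_N>E_N^{\rm BA}$.

For $N=3$, Eq.~\eqref{res1} reads $\sqrt{-E_3}\simeq2\kappa[1-\pi/(\sqrt3L)]$. The coefficient $1.86$ of the approximate numerical law in Ref.~\cite{Kri16} is therefore, in the limit, $\pi/\sqrt3\simeq1.81$. For general $N$, the coefficient in Eq.~\eqref{res1} is the one found by Nishida in first-order perturbation theory for bosons with a three-body contact force \cite{Nis18}, with $b$ in the role of the three-body scattering length.

\section{The limit of large particle number}

\subsection{Stability and self-bound regime}

Since $m\le N/2$, Eq.~\eqref{hconf} gives $E_N\ge-N/(2ab)$, which already excludes the collapse. Placing two localized states far apart shows that $E_{N+N'}\le E_N+E_{N'}$. Consequently the limit $e$ exists, and
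\begin{equation}
-\frac1{2ab}\le e=\inf_N\frac{E_N}N\le-\frac{\kappa^2}2 .
\label{inf}
\end{equation}

For the upper bound in Eq.~\eqref{res2} we take $\nu_j=\nu$ in Eq.~\eqref{trial}, with $\nu$ of order $L/a$. The exponential is then $e^{-\nu(z_N-z_1)/2}$. It depends only on the two end particles and changes the kinetic energy by an amount bounded in $N$. Equations \eqref{hconf}, \eqref{closed} and \eqref{kinetic} give
\begin{equation}
e\le-[1-o(1)]\frac\nu a+[1+o(1)]\frac{\pi\nu^2}{2\sqrt3L}.
\label{meanfield}
\end{equation}
The choice $\nu=\sqrt3L/(\pi a)$ for the density yields the required bound.

For the lower bound it is enough, by Eq.~\eqref{v}, to estimate $v$ for $n\le N$ atoms. Fix $k\ge3$ and $0<\theta<1$. We cut the ordered list of atoms into blocks of $k$ consecutive atoms, the first and last blocks being possibly shorter. There are $k$ ways to place the cuts, and each pair $(j,j+1)$ lies inside a block for $k-1$ of them. We average over these choices and drop the positive terms that are not internal to a block. Then $v$ is bounded below by the average of a sum of block energies,
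\begin{equation}
\mathcal R_b[f]-\frac{k}{(k-1)a}\sum_j\int_{F_j}|f|^2 .
\label{block}
\end{equation}
In Eq.~\eqref{block} the other atoms are held fixed. The block occupies the interval between its two neighbors, of length $\ell$, with no condition imposed at the ends.

Let $\lambda$ be a small number, depending only on $k$ and $\theta$. If $\ell\ge\lambda a$, which includes the first and last blocks, the trace inequality bounds Eq.~\eqref{block} below by $-C/a^2$ times the squared norm. Here $C$ does not depend on $b$.

If $\ell<\lambda a$, we rescale the block to the setting (i), for which $\tau=k(k-1)(k-2)$ and $\sum_j\int_{F_j}w=k(k-1)$. The first term of Eq.~\eqref{block} becomes $\ell^{-2}\mathcal R_{b/\ell}\ge\ell^{-2}\mathcal R_{b/a}$. By Eq.~\eqref{poincare}, the second is at least $-[(1+\theta)k^2|\bar f|^2+C\mathcal R_{b/a}]/(a\ell)$, and we choose $\lambda<1$ so that $C\lambda\le\theta$. For small $b/a$, Eq.~\eqref{capacity} then bounds the block energy below by
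\begin{equation}
\Big[(1-\theta)^2\frac{\pi k(k-1)(k-2)}{2\sqrt3L\ell^2}-(1+\theta)\frac{k^2}{a\ell}\Big]|\bar f|^2
\ge-\Big(\frac{1+\theta}{1-\theta}\Big)^2\frac{k^3}{(k-1)(k-2)}\,\frac{\sqrt3L}{2\pi a^2}\int w|f|^2 .
\end{equation}
For large $L$ this last bound also covers the case $\ell\ge\lambda a$. There are at most $N/k+2$ blocks. Letting in turn $N\to\infty$, $b/a\to0$, $\theta\to0$ and $k\to\infty$ completes the proof of Eq.~\eqref{res2}.

Equation \eqref{meanfield} has the form of the mean-field energy of bosons with a two-body attraction and a three-body repulsion, which is the mechanism for liquids studied in Ref.~\cite{Mor22}. Here the repulsion is generated by the two-channel model itself.

\subsection{Gas of dimers}

We now prove that $\mathcal F=h+\frac12N\kappa^2\|\Psi\|^2$ is non-negative for all $N$ when $s\ge84$. We use units in which $\kappa=1$, so that $b=s$, and leave $\Psi$ implicit in the norms. With $D=\|\Delta'\|$, Eqs.~\eqref{kappa} and \eqref{h} give
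\begin{equation}
2\mathcal F=\|Q\|^2+\|\psi\|^2+\|\zeta\|^2-\tfrac12\|\Delta\|^2+\tfrac b8D^2 .
\end{equation}
Let $K=(1-\partial_x^2)^{-1}$, which is the convolution with $K(x)=e^{-|x|}/2$. We define
\begin{equation}
\chi=\psi^\dagger\Delta=\psi'-Q,\qquad A=K(\psi-Q')=\psi+K\chi' .
\end{equation}
For each Fourier component one checks that $\|Q\|^2+\|\psi\|^2=\|K^{-1/2}A\|^2+\|K^{1/2}\chi\|^2$. Normal ordering gives $\|K^{1/2}\chi\|^2=\frac12\|\Delta\|^2-J$, with the exchange term
\begin{equation}
J=\int dx\,dy\,K(x-y)\,\langle\psi(y)\Delta(x)\Psi\,|\,\psi(x)\Delta(y)\Psi\rangle .
\end{equation}
Setting $P_1=\|K^{-1/2}A\|$, $P_2=\|(1-K)^{1/2}\zeta\|$ and $P^2=P_1^2+P_2^2$, we have exactly
\begin{equation}
2\mathcal F=P^2+\tfrac b8D^2-\big(J-\|K^{1/2}\zeta\|^2\big).
\label{F}
\end{equation}

For a real function $f$ and a field $O$, let $O(f)=\int dx\,f(x-z)O(x)$, regarded as a field in the variable $z$. In products such as $\psi(f)\Delta$, the factor $\Delta$ is taken at $z$. The operators $\psi(f)$ and $\psi^\dagger(f)$ have the norm $\|f\|_2$ whatever the number of particles. This is why the following estimates are uniform in $N$. Writing $\Delta(x)-\Delta(z)$ as an integral of $\Delta'$ and integrating over $x$ first, we find
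\begin{gather}
\|\zeta(f)-\psi(f)\Delta\|\le c(f)D,\qquad \|\chi(f)-\psi^\dagger(f)\Delta\|\le c(f)D,
\label{freeze}\\
c(f)=\int_0^\infty dt\,\Big[\Big(\int_t^\infty f^2\Big)^{1/2}+\Big(\int_{-\infty}^{-t}f^2\Big)^{1/2}\Big].
\end{gather}
We apply this to $K(x)$ and to two functions $p$ and $q=(Kp)'$, given by
\begin{equation}
p(x)=\begin{cases}e^{-x},&x>0\\0,&x<0\end{cases}\qquad
q(x)=\begin{cases}(\frac14-\frac x2)e^{-x},&x>0\\ \frac14e^{x},&x<0 .\end{cases}
\end{equation}
They satisfy $\|p\|_2^2=1/2$, $\|q\|_2^2=1/16$ and $\int pq=0$. Moreover $c(K)=c(p)=1/\sqrt2$, and
\begin{equation}
c(q)=\frac1{4\sqrt2}+\frac1{2\sqrt2}\int_0^\infty dt\,e^{-t}\sqrt{t^2+1/4}\le\frac1{\sqrt2}.
\end{equation}

Firstly, we estimate $J$. We substitute $\psi(x)\Delta(y)=\zeta(x)+\psi(x)\int_x^y\Delta'$ in both factors. The term without $\Delta'$ is $\|K^{1/2}\zeta\|^2$. By Eq.~\eqref{freeze}, the two terms linear in $\Delta'$ are together at most $2c(K)\|\zeta\|D$. The last term contains $\Delta'(t)$ and $\Delta'(t')$. For $x<y$ the kernel factorizes as $e^xe^{-y}/2$, with $x<\min(t,t')$ and $y>\max(t,t')$. The integrals over $x$ and $y$ produce two annihilation operators whose norms have the product $e^{-|t-t'|}/2$. Adding the region $x>y$, this term is at most
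\begin{equation}
\frac12\int dt\,dt'\,e^{-|t-t'|}\|\Delta'(t)\Psi\|\,\|\Delta'(t')\Psi\|\le D^2 .
\end{equation}
Equation \eqref{F} thus gives
\begin{equation}
2\mathcal F\ge P^2+\Big(\frac b8-1\Big)D^2-\sqrt2\,\|\zeta\|D .
\label{F2}
\end{equation}

Secondly, we bound $\|\zeta\|$. The quantity $P_2$ controls only the large momenta of $\zeta$, and the Pauli principle supplies the missing part. Since $A(p)=\psi(p)-\chi(q)$, $\psi(p)^2=0$ and $\{\psi(p),\psi^\dagger(q)\}=0$, we have
\begin{equation}
\psi^\dagger(q)\psi(p)\Delta=\psi(p)\big[A(p)+\chi(q)-\psi^\dagger(q)\Delta\big].
\end{equation}
The relation $\{\psi(q),\psi^\dagger(q)\}=\|q\|_2^2$ and Eq.~\eqref{freeze} then give
\begin{align}
\|q\|_2^2\,\|\psi(p)\Delta\|^2&=\|\psi^\dagger(q)\psi(p)\Delta\|^2+\|\psi(p)\psi(q)\Delta\|^2\nonumber\\
&\le\|p\|_2^2\Big[\big(\|A(p)\|+D/\sqrt2\big)^2+\big(\|\zeta(q)\|+D/\sqrt2\big)^2\Big].
\end{align}
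The Fourier transforms of $p$ and $q$ have the squared moduli $1/(1+k^2)$ and $k^2/(1+k^2)^3$. Hence $\|A(p)\|\le P_1$, $\|\zeta(q)\|\le P_2$ and $\|\zeta(p)\|=\|K^{1/2}\zeta\|$. It follows that $\|\psi(p)\Delta\|\le\sqrt8(P+D)$, and by Eq.~\eqref{freeze} that $\|K^{1/2}\zeta\|\le\sqrt8P+5D/\sqrt2$. As $\|\zeta\|^2=P_2^2+\|K^{1/2}\zeta\|^2$, we obtain
\begin{equation}
\|\zeta\|\le3P+\frac5{\sqrt2}D .
\end{equation}
Inserting this into Eq.~\eqref{F2} gives
\begin{equation}
2\mathcal F\ge\Big(P-\frac3{\sqrt2}D\Big)^2+\frac{b-84}8\,D^2 ,
\label{gas}
\end{equation}
which is the announced result.

\subsection{Uniqueness of the threshold}

We keep $\kappa$ fixed and write $\mathcal F_b$ to display the dependence on $b$. The steps leading to Eq.~\eqref{v}, together with Eq.~\eqref{kappa}, give
\begin{equation}
\mathcal F_b[u]=\sum_m\frac{b^m}{m!}\int dY\,\Big[\mathcal R_b[f]-\kappa\sum_j\int_{F_j}|f|^2+\frac{n\kappa^2}2\int|f|^2\Big]_{f=u_{n,m}(\cdot\,;Y)} .
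\label{Fb}
\end{equation}
For $0<b'<b$ we use $\mathcal R_b\ge\mathcal R_{b'}$ and expand $b^m=[b'+(b-b')]^m$. This splits the molecules into two groups, as a beam splitter does with photons. Let $u^{Y}$ be the wave function of $N-2l$ particles obtained by freezing the $l$ molecules of the second group at the positions $Y$. It satisfies Eq.~\eqref{contact}, and
\begin{equation}
\mathcal F_b[u]\ge\sum_l\frac{(b-b')^l}{l!}\int d^lY\,\mathcal F_{b'}[u^Y].
\end{equation}
Therefore, if $\mathcal F_{b'}\ge0$ for all particle numbers, the same is true of $\mathcal F_b$.

The set of values of $s$ with this property is thus a half-line. It is closed, because $\mathcal F_b[u]$ is a polynomial in $b$ for each $u$. It contains $s=84$ by Eq.~\eqref{gas}. It excludes small $s$, because $E_3\to-4\kappa^2$ by Eq.~\eqref{res1}. We call its endpoint $s_c$. By Eq.~\eqref{inf}, $e=-\kappa^2/2$ holds exactly on this half-line, which proves Eq.~\eqref{res3}. For even $N$, subadditivity gives $E_N\le-N\kappa^2/2$, so equality holds when $s\ge s_c$.

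This result is compatible with the trimer found numerically at all $s$ in Ref.~\cite{Kri16}. For $s\ge s_c$ a trimer can lie below an atom and a dimer, but two separated trimers never lie below three dimers.

\section{Conclusions}

We have extended the three-fermion analysis of Ref.~\cite{Kri16} to any number of particles. The two-channel model converges to a CM whose contact conditions are explicit, and the BA cluster energy lies outside its spectrum for every $N\ge3$. The deviation is logarithmically small at fixed $N$, but it changes the many-body problem completely: any positive effective range restores an extensive energy. At zero temperature and pressure, a single threshold separates a gas of dimers from a regime in which larger clusters are favored.

Some questions remain open. The bound $s_c\le84$ is not optimized, and the value of $s_c$ is unknown. Our bounds do not decide whether the matter below the threshold forms one droplet or a gas of finite clusters. As $b/a\to0$, however, such clusters would have to contain at least of the order of $\sqrt L$ particles, by Eq.~\eqref{res2} and $E_N\ge E_N^{\rm BA}$. Finally, the zero-range limit was taken before the limit of large $N$, and neither inelastic losses nor the bosonic model were considered.

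\begin{thebibliography}{99}
\bibitem{Lie63} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{McG64} J. B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\bibitem{Che99} T. Cheon and T. Shigehara, Phys. Rev. Lett. {\bf 82}, 2536 (1999).
\bibitem{Gun05} K. G\"unter, T. St\"oferle, H. Moritz, M. K\"ohl, and T. Esslinger, Phys. Rev. Lett. {\bf 95}, 230401 (2005).
\bibitem{Pri08} L. Pricoupenko, Phys. Rev. Lett. {\bf 100}, 170404 (2008).
\bibitem{Ima10} A. Imambekov, A. A. Lukyanov, L. I. Glazman, and V. Gritsev, Phys. Rev. Lett. {\bf 104}, 040402 (2010); arXiv:0910.2269.
\bibitem{Pan18} L. Pan, S. Chen, and X. Cui, Phys. Rev. A {\bf 98}, 011603(R) (2018); arXiv:1801.05902.
\bibitem{Kri16} T. Kristensen and L. Pricoupenko, Phys. Rev. A {\bf 93}, 023629 (2016); arXiv:1506.04169.
\bibitem{Sek21} Y. Sekino and Y. Nishida, Phys. Rev. A {\bf 103}, 043307 (2021); arXiv:2011.11971.
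\bibitem{Gui18} G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, Phys. Rev. A {\bf 97}, 061605(R) (2018); arXiv:1803.08603.
\bibitem{Nis18} Y. Nishida, Phys. Rev. A {\bf 97}, 061603(R) (2018); arXiv:1803.06759.
\bibitem{Mor22} I. Morera, B. Juli\'a-D\'iaz, and M. Valiente, Phys. Rev. Research {\bf 4}, L042024 (2022); arXiv:2103.16499.
\bibitem{Nel64} E. Nelson, J. Math. Phys. {\bf 5}, 1190 (1964).
\bibitem{Dys57} F. J. Dyson, Phys. Rev. {\bf 106}, 20 (1957).
\bibitem{Lie01} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\end{thebibliography}

\end{document}
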